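# Analytic Bounds on $N_{\rm eff}$ From a Very Light $L_\mu-L_\tau$ Gauge Boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** A very light and weakly coupled $L_\mu-L_\tau$ gauge boson is produced from decoupled neutrinos and later decays back into them, raising $N_{\rm eff}$. Published estimates of the coupling that yields $\Delta N_{\rm eff}=0.03$ differ by a factor of three. We derive closed-form upper and lower bounds on $\Delta N_{\rm eff}$ from the nonlinear Boltzmann equations, retaining quantum statistics, the full momentum dependence, the three neutrino mass eigenstates and the $Z'$ helicities. The bounds place this coupling at $g_{\mu-\tau}=(1.17-1.24)\times10^{-13}\,(m_{Z'}/{\rm keV})^{1/2}$, and exclude both earlier values. In terms of $K=\Gamma_{Z'}/H(T_\nu=m_{Z'})$, we obtain the expansion $\Delta N_{\rm eff}=1.1725\,K^{1/2}-5.003\,K+4.85\,K^{3/2}\ln(1/K)+O(K^{3/2})$. We also prove, without assuming equilibration, that $\Delta N_{\rm eff}$ stays above an explicit positive floor however large $K$ becomes.

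## 1 Introduction

Light bosons that couple mainly to neutrinos are hard to find in the laboratory, but they can change the radiation content of the early universe. A well-motivated example is the gauge boson of a broken $U(1)_{L_\mu-L_\tau}$ symmetry [1]. Escudero, Hooper, Krnjaic and Pierre [2] showed that such a $Z'$ raises $N_{\rm eff}$ even if it is absent at neutrino decoupling. Working on a momentum grid, they found $\Delta N_{\rm eff}\simeq0.03$ at $K=1/17^2$, $0.1$ at $K=1/5^2$, and a plateau at $0.21$ for $K\ge1$. Here $K$ is the ratio of the $Z'$ width to the Hubble rate at $T_\nu=m_{Z'}$.

Later studies have mostly assigned each species a temperature and a chemical potential [3–6]. If equilibrium is assumed, conservation laws put the plateau at $0.242$ [4, 5]. For small couplings, Li and Xu derived an estimate with Maxwell-Boltzmann statistics, Eq. (3.26) of Ref. [5], which in our notation is $\Delta N_{\rm eff}\approx1.56\,K^{1/2}$. At $K=1/17^2$ this is three times the value of Ref. [2]. Esseili and Kribs included quantum statistics in the fluid equations for a $B-L$ boson, and noted that omitting them overestimates the effect [6]. Most recently, Ref. [7] has argued that mediators of this kind do not equilibrate while relativistic, so that $\Delta N_{\rm eff}\approx0$ at large $K$.

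These differences now matter. Microwave background data measure $N_{\rm eff}$ to $\pm0.12$ [8], and survey designs aim at $\pm0.03$ [9]. Such surveys would probe the region below the plateau, where the $Z'$ is far from equilibrium. To our knowledge, no calculation in that region comes with a bound on its error.

In this paper we supply such bounds. Sec. 2 specifies the model. Sec. 3 presents the kinetic equations and our results, and Sec. 4 translates them into values of the gauge coupling. We summarize in Sec. 5. Four appendices contain the derivations.

## 2 Model Description

Well below the muon mass, the relevant interaction is

$$
\mathcal L\supset g_{\mu-\tau}Z'_\alpha\left(\bar\nu_\mu\gamma^\alpha P_L\nu_\mu-\bar\nu_\tau\gamma^\alpha P_L\nu_\tau\right),\qquad \Gamma_{Z'}=\frac{g_{\mu-\tau}^2m_{Z'}}{12\pi}. \tag{2.1}
$$

We neglect neutrino masses in the kinematics and assume that there are no light right-handed neutrinos.

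At the couplings of interest, oscillations are much faster than collisions, so the neutrino density matrix is diagonal in the mass basis. The branching fraction for $Z'\to\nu_i\bar\nu_j$ is

$$
w_{ij}=\tfrac12\left|U^*_{\mu i}U_{\mu j}-U^*_{\tau i}U_{\tau j}\right|^2=w_{ji},\qquad w_i\equiv\sum_jw_{ij}=\tfrac12\left(1-|U_{ei}|^2\right).
$$

The measured mixing angles give $w_i\simeq(0.16,0.35,0.49)$. We will need only $\sum_iw_i=1$, $w_i\le1/2$ and

$$
\sum_iw_i^2\le\kappa,\qquad \sum_{ij}w_{ij}w_iw_j\le\sum_iw_i^3\le\kappa^2,\qquad\kappa=0.41. \tag{2.2}
$$

Let $z$ be the cosine of the neutrino direction in the $Z'$ rest frame, measured from the boost axis. The decay distribution for helicity $\lambda$ is $P_0=\frac32(1-z^2)$ or $P_\pm=\frac34(1\mp z)^2$. With no lepton asymmetry, the two transverse states are equally populated and only the even part $\frac34(1+z^2)$ contributes. We therefore take each $P_\lambda$ to be even. Each has unit mean and obeys $P_\lambda\le3/2$, and $\sum_\lambda P_\lambda=3$.

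## 3 Contributions to $N_{\rm eff}$

We measure momenta in units of the standard neutrino temperature $T_\nu\propto1/a$, and set $x=m_{Z'}/T_\nu$. A $Z'$ with momentum $p$ has energy $E=\sqrt{p^2+x^2}$, and its daughters have momenta $q,q'=(E\pm pz)/2$. We assume radiation domination, so that $K=\Gamma_{Z'}/(x^2H)$ is constant.

Resolving the equations of Refs. [2, 10] in mass eigenstate and helicity gives

$$
\partial_xF_\lambda(p)=\frac{Kx^2}{E}\sum_{ij}w_{ij}\langle J\rangle_\lambda,\qquad
\partial_xf_i(q)=-\frac{Kx^2}{q^2}\sum_{j\lambda}w_{ij}\int_{x^2/4q}^\infty dq'\,P_\lambda J. \tag{3.1}
$$

Here $F_\lambda$ is the $Z'$ distribution, $f_i$ is that of $\nu_i$ and of $\bar\nu_i$, $\langle\cdot\rangle_\lambda=\frac12\int_{-1}^1dz\,P_\lambda(\cdot)$, and

$$
J=f_if_j'(1+F_\lambda)-F_\lambda(1-f_i)(1-f_j')=f_if_j'-F_\lambda(1-f_i-f_j'),
$$

with $f_j'\equiv f_j(q')$. Initially $F_\lambda=0$ and $f_i=f_0\equiv1/(e^q+1)$. Our bounds apply to any solution with $F_\lambda\ge0$ and $0\le f_i\le1$ that obeys the usual energy balance and $H$ theorem.

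We drop a factor of $1/2\pi^2$ from all comoving densities, and define $M_s=\int_0^\infty q^sf_0\,dq$ and $M\equiv M_{3/2}=1.15280$. Collisions conserve energy, so the comoving energy changes only through the $Z'$ mass [5]. Its increase $W(x)$ satisfies

$$
\frac{dW}{dx}=\sum_\lambda\int dp\,p^2\,\frac xE\,F_\lambda,\qquad \Delta N_{\rm eff}=\frac{W_\infty}{2M_3},\qquad 2M_3=\frac{7\pi^4}{60}. \tag{3.2}
$$

Two regimes call for different methods:

- **Freeze-In:** For $K\ll1$, few neutrinos interact, and the change in their distribution can be bounded mode by mode.
- **Strong Coupling:** For $K\gtrsim1$, neutrinos are absorbed and re-emitted many times, and we control their distribution through the entropy.

### 3.1 Freeze-In Regime

An unperturbed neutrino background produces $N_0=8M^2K$ bosons in total. Their mean energy at production, and the mean and rms values of $x$ at production, are

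$$
\bar E=\frac{2M_{5/2}}{M}=5.3480,\qquad \bar x=\frac32\left(\frac{M_2}{M}\right)^2=3.6695,\qquad x_{\rm rms}=\sqrt{\tfrac35}\,\bar E=4.1425.
$$

We introduce the function

$$
I(\alpha,\beta)=\int_0^\infty ds\,e^{-K(\alpha s+\beta s^2/2)}=\sqrt{\frac{\pi}{2\beta K}}\,e^{u^2}{\rm erfc}\,u,\qquad u=\alpha\sqrt{\frac K{2\beta}}.
$$

The mean energy gained per boson, before the neutrino distribution is taken into account, lies between

$$
G_-=I\!\left(\bar E\left[\sqrt{1+t^2}-\sqrt{2/5}\;t\right],\sqrt{1+t^2}\right),\qquad G_+=I(x_{\rm rms},1)+x_{\rm rms}-\bar x,
$$

where $t\ge0$ is arbitrary. For a trial value $V>0$ of $W_\infty$, define

$$
\begin{aligned}
b&=8K(M_1+2\kappa KV), & r&=4\kappa K\sqrt{Ve^b},\\
F_*&=4Ke^b(M_1-\ln2+3\kappa KV), & d&=8\kappa M_1K(1+F_*)\frac{1+r}{1-r},
\end{aligned} \tag{3.3}
$$

with $M_1=\pi^2/12$. These four numbers bound, respectively, Pauli blocking, production from decay products, Bose enhancement, and the depletion of the neutrinos. Finally, let

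$$
W_-=N_0G_-e^{-d},\qquad W_+=N_0e^b\left[G_++\left(\frac1{(1-r)^2}-1\right)\sqrt{\frac\pi{2K}}\right].
$$

Our main result, derived in Appendices A–C, is that for any $V$ with $r<1$,

$$
\boxed{\;W_\infty\ge\min(V,W_-),\qquad\text{and}\qquad W_\infty\le W_+\ \text{ whenever }W_+<V.\;} \tag{3.4}
$$

Table 1 evaluates these bounds. As an example, $K=1/17^2$ and $V=0.8$ give $b=0.0228$, $r=0.0051$, $d=0.0094$, $KG_-=0.05915$ and $KG_+=0.06296$.

| $K$ | $V$ | $\Delta N_{\rm eff}$ exceeds | $\Delta N_{\rm eff}$ is below |
|---|---|---|---|
| $7.5\times10^{-4}$ | 0.4 | 0.0287 | 0.0300 |
| $8.3\times10^{-4}$ | 0.4 | 0.0300 | 0.0314 |
| $3.3\times10^{-3}$ | 0.8 | 0.0537 | 0.0597 |
| $1/17^2$ | 0.8 | 0.0548 | 0.0610 |
| $4.4\times10^{-3}$ | 0.8 | 0.0601 | 0.0683 |
| $9.0\times10^{-3}$ | 1.2 | 0.0778 | 0.0969 |
| $2.2\times10^{-2}$ | 1.2 | 0.1011 | – |

*Table 1: The bounds of Eq. (3.4) with $t=2.5\sqrt K$, rounded outward.*

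The same derivation yields the weak-coupling expansion

$$
\Delta N_{\rm eff}=\frac{270\,\eta(\frac52)^2}{7\sqrt2\,\pi^{5/2}}K^{1/2}-\frac{1350\,\eta(\frac52)\eta(\frac72)}{7\pi^3}K+4.85\,K^{3/2}\ln\frac1K+O(K^{3/2}), \tag{3.5}
$$

where $\eta(s)=(1-2^{1-s})\zeta(s)$. The first two coefficients are $1.1725$ and $5.003$. None of the three terms depends on the mixing angles.

To leading order, a boson decays at rest with probability $Kxe^{-Kx^2/2}dx$, and its daughters have $q=x/2$. They form a tail

$$
\delta f_i\simeq32\,w_iM^2K^2\,\frac{e^{-2Kq^2}}{q},\qquad q\sim K^{-1/2}. \tag{3.6}
$$

This tail adds $8M^2$ to the second moment of the neutrino energies, whose standard value is $6M_4$. The mean square energy is thus raised by $7.6\%$, independently of the coupling, as long as $K\ll1$ and the bosons have decayed.

These results disagree with both earlier values at $K=1/17^2$. The estimate of Ref. [5] gives $0.092$. Its coefficient is too large by $\eta(\frac52)^{-2}=1.33$ because of the statistics, and the second term of Eq. (3.5) is absent. The value $0.03$ of Ref. [2] is too small by a factor of at least 1.8. According to Eq. (3.6), about $14\%$ of the decay energy lies above that paper's grid limit of $q=20$, which may explain part of the difference.

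### 3.2 Strong Coupling Regime

The bounds above weaken rapidly for $K\gtrsim0.1$. In Appendix D we show that, for every $K$,

$$
\Delta N_{\rm eff}\ge\frac{0.0279}{1+0.115/K}-0.0058. \tag{3.7}
$$

In particular, $\Delta N_{\rm eff}>0.019$ for all $K\ge1$.

The two methods overlap. Eq. (3.7) exceeds $0.01$ for $K\ge0.16$. For $10^{-3}\le K\le0.16$, take $V=0.114$ and $t=0$ in Eq. (3.4). Both $N_0G_-$ and $d$ increase with $K$, so the endpoints give $N_0G_-/2M_3>0.032$ and $d<0.76$. Hence

$$
\Delta N_{\rm eff}>0.01\qquad\text{for all }K\ge10^{-3}. \tag{3.8}
$$

Eq. (3.1) contains the exact angular restriction on inverse decays, and no equilibration has been assumed. The vanishing of $\Delta N_{\rm eff}$ at large coupling proposed in Ref. [7] therefore does not occur in these equations.

The floor is far from sharp, being about ten times smaller than the equilibrium value of $0.242$. We have not proved that this value is attained, nor that $\Delta N_{\rm eff}$ is monotonic in $K$.

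## 4 Constraints

After $e^+e^-$ annihilation $H=5.98\,T_\nu^2/m_{\rm Pl}$, which gives

$$
g_{\mu-\tau}=4.296\times10^{-12}\,\sqrt K\,\left(\frac{m_{Z'}}{\rm keV}\right)^{1/2}.
$$

At fixed $V$, the upper bound $W_+$ increases with $K$. Table 1 therefore brackets the smallest coupling at which a given $\Delta N_{\rm eff}$ is reached.

| $\Delta N_{\rm eff}$ | This work | Ref. [2] | Estimate of Ref. [5] |
|---|---|---|---|
| 0.03 | 1.17 – 1.24 | 2.5 | 0.83 |
| 0.06 | 2.46 – 2.85 | – | 1.7 |
| 0.10 | 4.0 – 6.4 | 8.6 | 2.8 |

*Table 2: Threshold values of $g_{\mu-\tau}$ in units of $10^{-13}(m_{Z'}/{\rm keV})^{1/2}$. Earlier results are converted using their values of $K$.*

These numbers apply for masses from a few keV to about 100 keV. In this range, production follows $e^+e^-$ annihilation and the decays end well before matter-radiation equality.

The intervals refer to Eq. (3.1), which omits some small effects. The energy gained raises $H$ by less than $0.7\%$ for $\Delta N_{\rm eff}\le0.1$, and the Standard Model neutrino spectrum differs from $f_0$ at the percent level. Production from muons is suppressed by roughly $\alpha\,m_{Z'}/m_\mu$ relative to inverse decays.

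The tightest current limit is $\Delta N_{\rm eff}<0.107$ [8]. It includes the helium abundance and assumes the same $N_{\rm eff}$ at nucleosynthesis and recombination. In our scenario the energy is gained after weak freeze-out, so this limit cannot be applied directly. Table 2 should be compared with limits on $N_{\rm eff}$ at recombination alone.

## 5 Summary and Conclusions

We have bounded the contribution of a very light $L_\mu-L_\tau$ gauge boson to $N_{\rm eff}$ directly from the quantum Boltzmann equations, with no ansatz for the distributions.

- **Freeze-in.** Closed formulas determine $\Delta N_{\rm eff}$ to about $\pm2\%$ at $0.03$, $\pm6\%$ at $0.06$ and $\pm11\%$ at $0.09$. Relative to Ref. [2], a sensitivity of $0.03$ reaches couplings that are smaller by a factor of two. The analytic estimate of Ref. [5] overstates that reach by a factor of about 1.45.
- **Strong coupling.** The contribution remains above an explicit floor for all larger couplings, whether or not the $Z'$ equilibrates. Raising this floor to the equilibrium value is left open.

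## Appendix A: Energy Gained per $Z'$

At fixed $p$ we have $x\,dx=E\,dE$, and the first of Eqs. (3.1) becomes

$$
\frac{dF_\lambda}{dE}=Kx\Big[\sum_{ij}w_{ij}\langle f_if_j'\rangle_\lambda-(1-B)F_\lambda\Big],\qquad B=2\sum_iw_i\langle f_i\rangle_\lambda\ge0. \tag{A.1}
$$

We solve this equation for $F_\lambda$ and insert the result into Eq. (3.2), obtaining

$$
W_\infty=\int dN\int_{E_0}^\infty dE\;S,\qquad S=\exp\Big[-K\int_{E_0}^Ex\,(1-B)\,dE'\Big]. \tag{A.2}
$$

The measure $dN$ counts bosons produced at $x_0$ with energy $E_0=q+q'$. Summed over helicities, it is

$$
dN=3Kx_0^2\sum_{ij}w_{ij}f_if_j'\;\Theta(4qq'-x_0^2)\,dx_0\,dq\,dq'. \tag{A.3}
$$

For $f_i=f_0$ and $x_0=2\sqrt{qq'}\,u$, with $0\le u\le1$, this factorizes:

$$
dN_0=8K(qq')^{3/2}f_0f_0'\,dq\,dq'\;3u^2du.
$$

A bar denotes an average over this measure. Direct integration gives the values of $N_0$, $\bar E$, $\bar x$ and $x_{\rm rms}$ in Sec. 3.1, together with

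$$
\overline{p^2}=\frac{2M_{7/2}}{M}-\frac{\bar E^2}{10}=16.54.
$$

Setting $B=0$ and $s=E-E_0$, the gain per boson is

$$
G_0=\int_0^\infty ds\,e^{-K\int_0^sx(s')ds'},\qquad x(s)=\sqrt{x_0^2+2E_0s+s^2}. \tag{A.4}
$$

**Upper bound.** Since $x(s)\ge x_0+s$,

$$
G_0\le I(x_0,1)=\int_0^\infty d\xi\,e^{-\xi}\sqrt{x_0^2+2\xi/K}-x_0.
$$

This never exceeds $I(0,1)=\sqrt{\pi/2K}$. The square root is concave in $x_0^2$, so Jensen's inequality gives $\overline{G_0}\le G_+$.

**Lower bound.** Concavity also gives

$$
\overline{x(s)}\le\sqrt{(\bar E+s)^2-\tfrac25\bar E^2}\le(\bar E+s)\sqrt{1+t^2}-\sqrt{\tfrac25}\,\bar E\,t,
$$

where the last expression is a tangent to the hyperbola. For any function $\tau$ of the production variables, applying Jensen's inequality at each $s$ then yields

$$
\overline{G_0e^{-\tau}}\ge G_-e^{-\bar\tau}. \tag{A.5}
$$

## Appendix B: Back-Reaction on the Neutrinos

Throughout this appendix we work on an interval $0\le x\le X$ on which $W\le V$.

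### Two Kinematic Inequalities

The first inequality is

$$
\langle1/q\rangle_\lambda\le2/x. \tag{B.1}
$$

To prove it, put $v=p/E$ and write $\langle1/q\rangle_\lambda=(2/E)\sum_{k\ge0}v^{2k}\langle z^{2k}\rangle_\lambda$. For $k\ge1$,

$$
\langle z^{2k}\rangle_\lambda\le\frac3{2(2k+1)}\le\frac{(2k-1)!!}{(2k)!!}.
$$

The sum is therefore at most $(1-v^2)^{-1/2}=E/x$.

The second inequality holds at fixed $p$, for any function $\phi(q)\ge0$:

$$
\int_p^\infty dE\;x\,\langle\phi\rangle_\lambda\le4\int_0^\infty dq\,q\,\phi(q). \tag{B.2}
$$

Trading $E$ for $q$ at fixed $z$ turns the left side into $\int dq\,\phi\int dz\,P_\lambda x$, with $E=2q-pz\ge p$. We must show that the inner integral is at most $4q$.

- For $q\ge p/2$, use $x\le2q-pz$. This is nonnegative on all of $[-1,1]$, and its integral against the even function $P_\lambda$ is $4q$.
- For $q<p/2$, the allowed range of $z$ has length $2q/p$. Because $x$ is concave in $z$, its mean is at most its midpoint value, $\sqrt{q^2+2qp}\le\sqrt5\,p/2$. With $P_\lambda\le3/2$, the integral is at most $3\sqrt5\,q/2<4q$.

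### Decay Products

Since $J\ge-F_\lambda$, Eq. (3.1) implies

$$
f_i\le f_0+w_ih,\qquad h(q)=\int_0^Xdx\,\frac{Kx^2}{q^2}\sum_\lambda\int_{x^2/4q}^\infty dq'\,P_\lambda F_\lambda. \tag{B.3}
$$

The moments of $h$ are

$$
\int q^sh\,dq=K\int_0^Xx\,dx\sum_\lambda\int dp\,p^2\frac xE\,F_\lambda\langle q^{s-2}\rangle_\lambda.
$$

Comparison with Eq. (3.2), using Eq. (B.1), gives

$$
\int q\,h\,dq\le2KV,\qquad\int q^2h\,dq=K\int_0^Xx\,dW. \tag{B.4}
$$

### Pauli Blocking and Bose Enhancement

We have $B\le2\langle f_0+\kappa h\rangle_\lambda$. Eqs. (B.2) and (B.4) then give $K\int xB\,dE\le b$, so that

$$
e^{-K\int x\,dE}\le S\le e^b\,e^{-K\int x\,dE}. \tag{B.5}
$$

To bound $F_\lambda$, use $S\le e^b$ and $f_if_j'\le(f_i^2+f_j'^2)/2$ in the solution of Eq. (A.1). Because $f_i+f_0\le3/2$, we have $\sum_iw_if_i^2\le f_0^2+\frac32\kappa h$. With $\int qf_0^2\,dq=M_1-\ln2$, Eq. (B.2) yields

$$
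F_\lambda\le F_*.
$$

### Total Production

Let $N$ be the number of bosons produced up to $X$, and define $\delta=(\kappa/M)\int q^{3/2}h\,dq$. Integrating Eq. (A.3) over $x_0$, with Eqs. (B.3) and (2.2), gives

$$
N\le N_0(1+\delta)^2. \tag{B.6}
$$

By Eq. (B.5), $K\int x\,dW=\int dN\int KxS\,dE\le e^bN$. The Cauchy-Schwarz inequality applied to Eq. (B.4) shows that $\delta$ is finite, and that

$$
\delta\le\frac\kappa M\sqrt{2KVe^bN}\le r(1+\delta).
$$

For $r<1$, it follows that

$$
1+\delta\le\frac1{1-r}. \tag{B.7}
$$

### Depletion

Since $J\le f_if_j'(1+F_*)$, Eq. (3.1) implies

$$
f_i\ge f_0\,e^{-(1+F_*)(\tau_i^0+\tau_i^h)}.
$$

The two optical depths arise from the two terms in Eq. (B.3):

$$
\tau_i^0=\frac{3Kw_i}{q^2}\int_0^xd\tilde x\,\tilde x^2\int_{\tilde x^2/4q}^\infty f_0\,dq'\le\frac{8KMw_i}{\sqrt q},\qquad
\tau_i^h\le\frac{8KM\delta}{\kappa\sqrt q}\sum_jw_{ij}w_j.
$$

The first inequality becomes an equality as $x\to\infty$.

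The marginal of $dN_0$ in the variables $(i,q,x_0)$ is exactly $q^2f_0\,dq\,d\tau_i^0$. Using $\int\tau^0d\tau^0=(\tau^0)^2/2$ and Eq. (2.2), we find

$$
\overline{\tau^0}\le4\kappa M_1K,\qquad\overline{\tau^h}\le8\kappa M_1K\delta.
$$

The antineutrino contributes equally. By Eq. (B.7), $1+2\delta\le(1+r)/(1-r)$, and so

$$
f_if_j'\ge f_0f_0'\,e^{-\tau},\qquad\bar\tau\le8\kappa M_1K(1+F_*)(1+2\delta)\le d. \tag{B.8}
$$

## Appendix C: Freeze-In Bounds and Expansion

**Lower bound.** If $W_\infty>V$, there is nothing to prove. Otherwise Appendix B holds for every $X$, and Eqs. (A.2), (B.5), (B.8) and (A.5) give $W_\infty\ge N_0G_-e^{-d}$.

**Upper bound.** Suppose that $W(X)\le V$. By Eqs. (B.3) and (B.6), $dN$ is bounded by $dN_0$ plus a positive measure of total weight at most $N_0[(1+\delta)^2-1]$. We use $\overline{G_0}\le G_+$ for the first part and $G_0\le\sqrt{\pi/2K}$ for the second. Eqs. (B.5) and (B.7) then give $W(X)\le W_+$.

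If $W_+<V$, the continuous function $W$, which starts at zero, can never reach $V$. The bound thus holds for all $X$, completing the proof of Eq. (3.4).

**Expansion.** For small $K$, choose $V=20\sqrt K$. Then $W_+<V$, while $b$, $d$ and $r$ are all $O(K)$. Repeating the two arguments above with $\overline{G_0}$ kept exact gives

$$
W_\infty=N_0\,\overline{G_0}\,[1+O(K)].
$$

The exponent in Eq. (A.4) is determined by

$$
\int_{E_0}^Ex\,dE'=\tfrac12\Big[E'x-p^2\ln(E'+x)\Big]_{E_0}^E=\frac{E^2}2-\frac{p^2}2\ln\frac E{E_0}+O(E_0^2).
$$

Bosons with $E_0>K^{-1/4}$ are exponentially rare. For the rest, we expand the exponential about $e^{-KE^2/2}$ and average, finding

$$
\overline{G_0}=\sqrt{\frac\pi{2K}}\left[1+\frac{K\overline{p^2}}4\ln\frac1K\right]-\bar E+O(K^{1/2}).
$$

Multiplying by $N_0/2M_3$ and using $M_s=\Gamma(s+1)\eta(s+1)$ gives Eq. (3.5).

## Appendix D: Entropy Bound for Arbitrary Coupling

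We use the nonequilibrium form of the second law, in which work bounds a relative entropy (see, e.g., Ref. [11]). If $W_\infty$ is small, the neutrinos must stay close to $f_0$. They then keep producing bosons, which in turn forces $W_\infty$ up. Below, $\mathcal K_n$ denotes a modified Bessel function.

### Distance From the Thermal Spectrum

Let $\varphi(v)=v\ln v-v+1\ge0$. The relative entropy of $\nu_i$ is

$$
D_i=\int dq\,q^2\left[f_0\,\varphi\!\left(\frac{f_i}{f_0}\right)+(1-f_0)\,\varphi\!\left(\frac{1-f_i}{1-f_0}\right)\right].
$$

The sum $2\sum_iD_i$ equals the change in the comoving energy of the neutrinos and antineutrinos, minus the change in their entropy. The total entropy cannot decrease, so

$$
2\sum_iD_i\le W(x)+\Pi(x), \tag{D.1}
$$

where $\Pi$ is the entropy minus the energy of the $Z'$ population.

For any $\omega>0$, a boson mode satisfies

$$
(1+F)\ln(1+F)-F\ln F\le\omega F-\ln(1-e^{-\omega}).
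$$

Choose $\omega=E+7x^2/(18E)$, which is at least $\sqrt{p^2+y^2}$ with $y=4x/3$. Summing over modes and using Eq. (3.2) gives

$$
\Pi\le\frac{7x}{18}\frac{dW}{dx}+\frac{3y^2\mathcal K_2(y)}{1-e^{-y}}. \tag{D.2}
$$

### Production at $x>3$

In Eq. (A.4), $x_0\le x(s)\le x_0+sE_0/x_0$. Together with the standard bound $\sqrt\pi\,e^{u^2}{\rm erfc}\,u\ge2u/(1+2u^2)$, this shows that $g\equiv Kx_0G_0$ obeys

$$
\left(1+\frac{E_0}{Kx_0^3}\right)^{-1}\le g\le1.
$$

We now drop the subscript on $x_0$ and keep only production at $x>3$. Since $B\ge0$, Eqs. (A.2) and (A.3) give

$$
W_\infty\ge3\int_3^\infty x\,dx\iint_{4qq'>x^2}dq\,dq'\,g\sum_{ij}w_{ij}f_if_j'. \tag{D.3}
$$

For all $v,v'\ge0$,

$$
vv'\ge0.39-\tfrac12\left[\varphi(v)+\varphi(v')\right]. \tag{D.4}
$$

Indeed, minimizing $vv'+\frac12[\varphi(v)+\varphi(v')]$ over $v$ leaves $\frac12[1-e^{-2v'}+\varphi(v')]$. This function is convex, and its minimum, at $v'=0.426$, exceeds $0.391$. We apply Eq. (D.4) to Eq. (D.3) with $v=f_i/f_0$ and $v'=f_j'/f_0'$.

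**The constant term.** Write

$$
A=\int_3^\infty x\,dx\iint f_0f_0',\qquad Z=\int_3^\infty\frac{dx}{x^2}\iint(q+q')f_0f_0',
$$

where the double integrals run over $4qq'>x^2$. Jensen's inequality shows that this term contributes at least $1.17A/(1+Z/KA)$. From

$$
e^{-q-q'}\left(1-e^{-q}-e^{-q'}\right)\le f_0f_0'\le e^{-q-q'}
$$

we obtain

$$
A\ge9\left[\mathcal K_2(3)-\mathcal K_2(3\sqrt2)\right]>0.436,\qquad Z\le\int_3^\infty\mathcal K_2(x)\,dx<0.05.
$$

The contribution therefore exceeds $0.510/(1+0.115/K)$.

**The $\varphi$ terms.** Since $s^2\ln(1+e^{-s})<0.51$ for all $s>0$,

$$
\int_{x^2/4q}^\infty f_0\,dq'\le\frac{8.16\,q^2}{x^4}.
$$

Using $g\le1$, $w_i\le1/2$ and Eq. (D.1), these terms subtract at most $6.12\int_3^\infty(W+\Pi)\,x^{-3}dx$. We insert Eq. (D.2) and integrate the $W$ term by parts. The amount subtracted is then at most

$$
6.12\times\frac8{81}\,W_\infty+\frac{32.64}{1-e^{-4}}\,\frac{\mathcal K_1(4)}4<0.605\,W_\infty+0.104.
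$$

Combining the two parts gives

$$
1.605\,W_\infty\ge\frac{0.510}{1+0.115/K}-0.104,
$$

and division by $1.605\times2M_3$ yields Eq. (3.7).
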